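\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{Diffusion creates mixed-mode oscillations and chaos\\
in a conservation law coupled to a relaxation oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barr\'e, Berglund and Horii recently introduced a viscous conservation law coupled to a fast ordinary differential equation, motivated by oscillations in dusty plasmas. They suggested that variants of it might display mixed-mode oscillations. We prove that the model itself does. For an open set of parameters, and generic initial data in an open set, the solution performs infinitely many oscillations of full size, each followed by a long train of small ones. Moreover, every sequence of train lengths in a large range is realised by some solution, so that the dynamics is chaotic. Neither phenomenon can occur without diffusion. The proof combines an explicit formula for the response of the density profile, estimates on canard passages, and an invariant cone.
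\end{abstract}

\noindent{\small 2020 \emph{Mathematical Subject Classification.} 35B25, 34E17 (primary), 34C26, 35K55, 37L15 (secondary).}

\section{Introduction}

The particle-free void of a dusty plasma can contract and expand spontaneously. In some experiments, complete contractions alternate with series of small, failed ones~\cite{Mik}. Such patterns are called mixed-mode oscillations (MMOs)~\cite{review}. As a step towards modelling them, Barr\'e, Berglund and Horii~\cite{BBH} coupled a particle density $n(t,x)$, $x\in\R$, to a fast electric field $E(t)$:
\begin{equation}\label{model}
\begin{gathered}
\partial_t n=-a(E,M)\,\partial_x[n(1-n)]+\eps\,\partial_{xx}n,\\
\eta\dot E=g(E,M),\qquad M(t)=-\int_{-\infty}^0 n(t,x)\dd x,
\end{gathered}
\end{equation}
with $n(t,-\infty)=0$ and $n(t,+\infty)=1$. The nullcline $\{g=0\}$ is $S$-shaped. Their main result is that a small diffusion $\eps$ selects a stable relaxation oscillation. When the nullcline $\{a=0\}$ passes close to a fold of $\{g=0\}$, their simulations show a few large oscillations followed by small ones. They left open whether sustained MMOs can occur in models of this kind.

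We show that \eqref{model} has sustained MMOs, and that they can be chaotic (Theorem~\ref{main}). Diffusion is the cause. For symmetric profiles,
\begin{equation}\label{Mdot}
\dot M=\tfrac14a(E,M)-\eps\,\partial_xn(t,0).
\end{equation}
If $\eps=0$, the pair $(E,M)$ thus obeys a planar system, which cannot have MMOs. If $\eps>0$, the slope $\partial_xn(t,0)$ remembers the past. A large oscillation leaves the front slightly steeper, which pushes the oscillator below its threshold. During the small oscillations that follow, the front relaxes and the threshold is crossed again.

For ordinary differential equations, MMOs produced by canards are well studied, see~\cite{BKW,review}. The closest mechanism is the slow drift through a canard explosion in systems with three time scales~\cite{KPK,DKP}. Chaos produced by canards in finite dimension is treated in~\cite{GH,GL,PPZ}. In infinite dimension, canards have been obtained by reduction to finite-dimensional invariant manifolds~\cite{KT,ADVW}. In~\eqref{model} the whole profile is slow and its linearisation has continuous spectrum, and we make no such reduction. We know of no earlier proof of MMOs in which the slow feedback is supplied by a partial differential equation.

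We borrow several tools. The use of the reciprocal function of $n$ comes from~\cite{BBH}. Formal canard expansions are classical~\cite{BCDD}, and our function $\cH$ is a modification of the first integral of the rescaled canard problem~\cite{KS}. The nested-interval argument is in the spirit of topological horseshoes~\cite{KY}.

Section~\ref{s:results} states the result. Section~\ref{s:profile} shows that the profile always recovers at a definite rate. Section~\ref{s:fold} derives a return map for the oscillator. Section~\ref{s:patterns} deduces the oscillation patterns and the chaos, and Section~\ref{s:generic} proves the statement on generic data. The appendix contains two standard facts on parabolic equations.

\section{Model and results}\label{s:results}

\subsection{The transport--ODE system}

We take $a(E,M)=a_0(E_a-E)$ and $g(E,M)=g_0(M-h(E))$ with $a_0,g_0>0$. This is the form simulated in~\cite{BBH}.

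\begin{assumption}[Properties of $h$]\label{ass}
The function $h$ is smooth, and $h(E)\to\pm\infty$ as $E\to\pm\infty$.
\begin{itemize}
\item \textbf{$S$-shape:} There are $E_-<E_+$ such that $h'<0$ on $(E_-,E_+)$, $h'>0$ outside $[E_-,E_+]$, and $h''(E_-)<0$. We write $M_\pm=h(E_\mp)$.
\item \textbf{Supercriticality:} $h'(E)/(E-E_-)$ has positive derivative on $(-\infty,E_+)$.
\item \textbf{Size:} $M_+<0$ and $2\ln2\,(M_+-M_-)<|M_+|$.
\end{itemize}
\end{assumption}

Every $S$-shaped cubic is supercritical in this sense. The cubic used in~\cite{BBH} has $M_+\simeq-0.567$ and $M_-\simeq-0.883$, so it satisfies the whole assumption. Rescaling $x$ and $E$, which multiplies $\eps$ and $\eta$ by constants, we assume from now on that
\[
M_+=-\tfrac12\ln2,\qquad a_0=1,\qquad g_0=4 .
\]

As in~\cite{BBH}, profiles are increasing and satisfy $n(-x)=1-n(x)$. We write $n=\frac12(1+\tanh Y)$. Let $\mathcal Y$ be the Banach space of odd functions $Y$ such that $Y'$ and its first six derivatives are bounded and uniformly continuous, with norm $\|Y'\|_{C^6}$. The system defines a smooth local semiflow on $\{(Y,E)\in\mathcal Y\times\R:\inf Y'>0\}$, see Appendix~\ref{app}.

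Let $t_1<t_2<\dots$ be the times at which $E$ crosses $E_-$ upwards. The \emph{$k$th oscillation} is the solution on $[t_k,t_{k+1}]$. Its duration and amplitude are
\[
T_k=t_{k+1}-t_k,\qquad A_k=\max_{[t_k,t_{k+1}]}(E-E_-).
\]
Fix any $v_1\in(0,E_+-E_-)$, and call an oscillation \emph{full} if $A_k>v_1$. During a full oscillation $M$ falls below $h(E_-+v_1)$, which is as close to $M_-$ as we wish. The scale of the small oscillations will be
\[
A_*=\sqrt{\eta\ln(1/\eps)} .
\]

\subsection{Main result and discussion}

\begin{theorem}[Main result]\label{main}
Let Assumption~\ref{ass} hold and fix $\gamma\in(0,\frac12)$. There are constants $\nu_0,c,C,C_0>0$, and for each $\nu_1\in(0,\nu_0)$ a constant $\eps_0>0$, with the following property. Let
\[
0<\eps<\eps_0,\qquad \eps^{2-\gamma}\le\eta\le\eps^{1+\gamma},\qquad E_a=E_-+2\eps(1+\nu),\qquad \nu\in[\nu_1,\nu_0].
\]
Call an oscillation \emph{small} if $A_k\le C_0A_*$, and \emph{large} if $A_k\ge c\sqrt\nu$. Then there is $l_*=1+O(\nu)$ such that the following holds in the open set of initial data
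\[
\cU=\bigl\{(Y_0,E_0):\ \|Y_0'-1/l_*\|_{C^6}<\nu\eps,\ \ E_--\nu<E_0<E_-\bigr\}.
\]
\begin{enumerate}
\item \textbf{All solutions.} Every solution is global and performs infinitely many oscillations, with $A_k\ge cA_*$ and $cA_k\le T_k\le CA_k$. Every time interval of length $C/\nu$ contains a large oscillation. Every full oscillation is followed by a train of consecutive small oscillations, whose number lies between $c/(\nu A_*)$ and $C/(\nu A_*)$.
\item \textbf{Generic solutions.} For all initial data in a dense $G_\delta$ subset of $\cU$, the solution performs infinitely many full oscillations. It therefore alternates for ever between full oscillations and trains of small ones.
\item \textbf{Chaos.} Let $N_1,N_2,\dots$ be any sequence of integers in $[1,c/(\nu A_*)]$. There is a solution starting in $\cU$ which performs one large oscillation, then $N_1$ small ones, one large, $N_2$ small ones, and so on. Its initial profile can be taken of the form $n_0(x)=\frac12(1+\tanh(x/l))$.
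\end{enumerate}
\end{theorem}

In the usual notation, part~3 says that all signatures $1^{N_1}1^{N_2}1^{N_3}\cdots$ occur. Each block lasts a bounded time, so the number of signatures seen up to time $T$ grows exponentially in $T$. The two kinds of oscillation are sharply separated, since $A_*\to0$ as $\eps\to0$ while $\nu$ stays fixed.

In the original units, the condition on $E_a$ reads
\[
a_0(E_a-E_-)=(1+\nu)\,\frac{\eps\ln2}{|M_+|}.
\]
For $\nu=0$ the stationary front sits exactly on the fold. With the parameters of~\cite{BBH} this gives $E_a\simeq1.1925$, and the transition in their simulations is seen for $E_a$ between $1.1925$ and $1.195$. Our theorem is asymptotic and does not certify these particular values.

The result concerns symmetric data near a hyperbolic tangent, and parameters near the onset of large oscillations. Genericity is meant in the sense of Baire. We do not claim that any of the MMOs is periodic or asymptotically stable.

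\smallskip
\emph{Conventions.} We first fix a small number $\delta>0$ depending only on $h$ and $v_1$, then take $\nu$ small, and finally $\eps$ small. Constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, do not depend on $\nu$, $\eps$, $\eta$ or $k$, except that dependence on $\nu$ is allowed in Section~\ref{s:generic}. The constant in $O(\delta)$ does not depend on $\delta$. The symbol $o(1)$ refers to $\eps\to0$. We write $x^\pm=\max(\pm x,0)$.

\section{The density profile}\label{s:profile}

\subsection{Change of variables}

Let $y\mapsto X(t,y)$ be the reciprocal function of $x\mapsto Y(t,x)$. Put $S=\sech$, $\sigma=S^2$, and
\begin{gather*}
v=E-E_-,\qquad \theta=4(M_+-M),\qquad F(v)=4\bigl(M_+-h(E_-+v)\bigr),\\
Z=\partial_yX-\theta\sigma,\qquad z(t)=Z(t,0),\qquad \zeta(t)=\partial_{yy}Z(t,0).
\end{gather*}
On even functions, define
\[
\cL_0f=f''-2\tanh y\,f'-2\sigma f,\qquad \cL f=\cL_0f+2\sigma f(0).
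\]

\begin{proposition}
The system \eqref{model} becomes
\begin{equation}\label{sys}
\eta\dot v=F(v)-\theta,\qquad
\dot\theta=v-2\eps(1+\nu)+\frac{2\eps}{z+\theta},\qquad
\partial_tZ=-\eps\,\cL\Bigl[\frac1{Z+\theta\sigma}\Bigr].
\end{equation}
In particular, $\dot z=\eps(\zeta-2\theta)/(z+\theta)^2$.
\end{proposition}

\begin{proof}
The function $Y$ satisfies
\begin{equation}\label{Yeq}
\partial_tY=\eps\,\partial_{xx}Y+\tanh Y\,\bigl(a\,\partial_xY-2\eps(\partial_xY)^2\bigr).
\end{equation}
With $r=1/\partial_yX$, this gives $\partial_tX=-a\tanh y-\eps\,\partial_yr+2\eps r\tanh y$. Hence $\partial_t\partial_yX=-a\sigma-\eps\cL_0r$. By \eqref{Mdot}, $\dot\theta=-a+2\eps r(t,0)$. These relations yield \eqref{sys}. The last claim follows from $\cL r(0)=r''(0)$ and $\sigma''(0)=-2$.
\end{proof}

The definition of $M$ translates into $\int_0^\infty(Z-1)(1-\tanh y)\dd y=0$. The profile $Y=x/l$ corresponds to
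\begin{equation}\label{tanh}
\theta=2\ln2\,(l-1),\qquad Z=1-\theta\Bigl(\sigma-\frac1{2\ln2}\Bigr),\qquad z=1-(2\ln2-1)(l-1).
\end{equation}

\subsection{Response of the profile}

The operator $\cL$ generates an analytic semigroup on even, bounded, uniformly continuous functions. It is a contraction by the maximum principle. Set
\[
B_\theta=\frac1{1+\theta\sigma},\qquad K_\theta(s)=(e^{s\cL}\cL B_\theta)(0).
\]
The kernel $K_\theta$ measures how much an excursion to the level $\theta$ has lowered $z$ after a slow time $s$. The key fact is that it is positive and decreasing, even when $\theta$ is not small.

\begin{lemma}\label{kernel}
\begin{enumerate}
\item For even $f$, $|(e^{s\cL}\cL f)(0)|\le Ce^{-s/2}\|f\|_{C^2}$.
\item There is a positive function $Q$, with $-Q'\ge Q$ and $\int_0^\infty Q=2-1/\ln2$, such that $(e^{s\cL}\cL\sigma)(0)=-Q(s)/2$ and
\[
K_\theta(s)\asymp\theta\,Q(s),\qquad -K_\theta'(s)\ge cK_\theta(s)\qquad\text{for all } s\ge0,\ 0<\theta\le1 .
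\]
\end{enumerate}
\end{lemma}

\begin{proof}
A direct computation gives
\[
S\cL_0f=(\partial^2-1)(Sf),\qquad 2S^3=(1-\partial^2)S.
\]
Let $\beta=\sqrt{1+\lambda}$, $R_\lambda=(\beta^2-\partial^2)^{-1}$ and $G(\lambda)=(R_\lambda S)(0)$. If $u=(\lambda-\cL)^{-1}f$, these identities show that $Su=R_\lambda(Sf)+u(0)(S-\lambda R_\lambda S)$. At $y=0$ we get $\lambda u(0)=R_\lambda(Sf)(0)/G(\lambda)$. By Fourier transformation,
\[
G(\lambda)=\int_0^\infty\frac{\sech(\pi\xi/2)}{1+\lambda+\xi^2}\dd\xi .
\]
This function has no zeros off $(-\infty,-1]$. In the sector $|\arg(\lambda+\frac12)|\le\frac{3\pi}4$ we have $|G|\ge c|\beta|^{-2}$ and $|R_\lambda(Sf)(0)|\le C|\beta|^{-2}\|f\|_\infty$. With $\Gamma$ the boundary of this sector,
\begin{equation}\label{contour}
(\cL e^{s\cL}f)(0)=\frac1{2\pi i}\int_\Gamma e^{\lambda s}\,\frac{R_\lambda(Sf)(0)}{G(\lambda)}\dd\lambda,\qquad s>0.
\end{equation}
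This proves part~1 for $s\ge1$. For $s\le1$ it follows from contractivity.

The function $G$ is the Stieltjes transform of a probability measure in the variable $\xi^2$. Its moments are the Euler numbers $1,1,5,61,1385,\dots$ The first step of its continued fraction~\cite{Akh} gives a positive measure $\mu$ on $[0,\infty)$ such that
\[
\frac1{G(\lambda)}=\lambda+2-\int\frac{\mu(\mathrm dx)}{1+\lambda+x}.
\]
Inverting the expansion of $G$ in powers of $1/(1+\lambda)$, we find that the moments of $\mu$ of orders $0,1,2$ are $4$, $52$ and $1252$. Put $Q(s)=\int e^{-(1+x)s}\mu(\mathrm dx)$. Then $-Q'\ge Q$, and $G(0)=\ln2$ gives the value of $\int Q$.

Now write $\theta=\sinh^2\alpha$. Then $SB_\theta=\frac12S(\alpha)[S(\cdot-\alpha)+S(\cdot+\alpha)]$, so that $R_\lambda(SB_\theta)(0)=S(\alpha)(R_\lambda S)(\alpha)$. Solving the equation for $R_\lambda S$ from $y=0$ gives
\[
(R_\lambda S)(\alpha)=G(\lambda)\cosh\beta\alpha-\int_0^\alpha\frac{\sinh\beta y}{\beta}\,S(\alpha-y)\dd y .
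\]
Insert this in \eqref{contour}. Terms that are entire in $\lambda$, with growth $e^{C|\lambda|^{1/2}}$, do not contribute. By Fubini's theorem and Cauchy's formula,
\[
K_\theta(s)=S(\alpha)\int e^{-(1+x)s}I(x)\,\mu(\mathrm dx),\qquad I(x)=\int_0^\alpha y\sinc(\sqrt x\,y)\,S(\alpha-y)\dd y,
\]
where $\sinc u=\sin u/u$. Dividing by $\theta$ and letting $\theta\to0$ gives the formula for $e^{s\cL}\cL\sigma$.

It follows that $K_\theta'(s)/Q'(s)$ equals $S(\alpha)$ times the mean of $I$ under the probability measure proportional to $(1+x)e^{-(1+x)s}\mu(\mathrm dx)$. The mean of $x$ under this measure decreases with $s$, so it is at most $1304/56<23.3$. We have $I\le\alpha^2/2$. Splitting $S(\alpha-y)=S(\alpha)+[S(\alpha-y)-S(\alpha)]$ and using $\sinc\ge-\frac14$, we also have
\[
I(x)\ge\frac{\alpha^2}2\Bigl[S(\alpha)\sinc^2\frac{\alpha\sqrt x}2-\frac{1-S(\alpha)}4\Bigr].
\]
The function $\sinc^2(\alpha\sqrt x/2)$ is bounded below by $\prod_{j\ge1}[(1-\alpha^2x/(2\pi j)^2)^+]^2$, with equality up to its first zero. This product is convex and non-increasing, because each factor is so and is non-negative. For $\theta\le1$ we have $\alpha<0.882$ and $S(\alpha)>0.7$, hence $\alpha\sqrt{23.3}/2<2.13$. Since $\sinc^2(2.13)>0.15$, Jensen's inequality shows that the mean of $I$ is at least
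\[
\tfrac12\alpha^2\,(0.7\cdot0.15-0.075)=0.015\,\alpha^2 .
\]
Therefore $-K_\theta'\asymp-\theta Q'$. Integrating from $s$ to $\infty$ gives $K_\theta\asymp\theta Q$, and $-Q'\ge Q$ completes the proof.
\end{proof}

\subsection{Controlling the profile}

We use the uniformly local norm $\|f\|=\sup_{y_0}\|S(\cdot-y_0)f\|_{H^6}$, which controls the $C^5$ norm.

\begin{proposition}\label{profile}
Let $\nu$ be small. Suppose that $\|Z(0)-1+\theta_0(\sigma-\frac1{2\ln2})\|_{C^6}\le\nu^2$ for some $\theta_0\in(0,4\nu]$. Suppose also that $-\nu^2\le\theta\le1$ and $|1-z-\nu|\le2\nu^2$ on $[0,T]$. Then, on $[0,T]$,
\[
\|Z-1\|\le C\nu,\qquad c\nu\le\zeta\le C\nu,
\]
with constants independent of $T$.
\end{proposition}

\begin{proof}
We use the slow time $\tau=\eps t$, and put
\[
\phi=Z-1,\qquad \Xi(\tau)=\int_0^\tau e^{-(\tau-s)/2}|\theta(s)|\dd s .
\]
Assume that $\|\phi\|\le K\nu$ up to some time, and let $\bar\Xi$ be the supremum of $\Xi$ up to that time. We show that $\|\phi\|\le C\nu$, with $C$ independent of $K$, if $\nu$ is small in terms of $K$. Taking $K=2C$, the bound then follows by continuity.

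\emph{Step 1: large excursions are rare.} Write $1/(Z+\theta\sigma)=B_\theta-\phi+R$, where $\|R\|_{C^4}\le CK\nu(K\nu+|\theta|)$. Then $\partial_\tau\phi=\cL\phi-\cL B_\theta-\cL R$. Duhamel's formula and Lemma~\ref{kernel} give
\begin{align}
1-z(\tau)&=\frac{\theta_0}2\int_\tau^\infty Q+\int_0^\tau K_{\theta(s)^+}(\tau-s)\dd s+O(K^2\nu^2+K\nu\bar\Xi),\label{duh1}\\
\zeta(\tau)&=\frac{\theta_0}2Q(\tau)-\int_0^\tau K'_{\theta(s)^+}(\tau-s)\dd s+O(K^2\nu^2+K\nu\bar\Xi).\label{duh2}
\end{align}
For \eqref{duh2} we used $\zeta=\cL\phi(0)$, and part~1 of the lemma with $\cL f$ in place of $f$. Negative values of $\theta$ contribute $O(\nu^2)$. The main terms in \eqref{duh1} are non-negative, and $K_\theta(s)\ge c\theta$ for $s\le1$. So the integral of $|\theta|$ over any interval of unit length is at most $C(\nu+K^2\nu^2+K\nu\bar\Xi)$. Hence $\bar\Xi\le C\nu$.

\emph{Step 2: supremum bound.} The function $u=1/Z-1$ satisfies
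\[
\partial_\tau u=Z^{-2}\cL_0u+O\bigl((\nu+|\theta|)\sigma\bigr),
\]
because $|u(\tau,0)|\le2\nu$ and $\|\phi\|_{C^2}\le1$. Since $\cL_01=-2\sigma$ and $\cL_0\sigma=O(\sigma)$, the functions $\pm[C_1\Xi(\tau)\sigma+C_2\nu]$ are a super- and a subsolution when $1\ll C_1\ll C_2$. Hence $\|\phi\|_\infty\le C\nu$.

\emph{Step 3: derivatives.} Write $\partial_\tau\phi=\cL\mathcal A-\cL B_\theta$, where $\mathcal A=B_\theta-1/(1+\phi+\theta\sigma)$. This is a smooth function of $(y,\phi)$ which vanishes for $\phi=0$ and has $\partial_\phi\mathcal A\ge c$. Let $\mathcal N_j=\|S(\cdot-y_0)\phi\|_{H^j}$. For $j\le6$, the derivative $\partial^{j+1}\mathcal A$ equals $\partial_\phi\mathcal A\,\partial^{j+1}\phi$ plus terms whose weighted $L^2$ norm is $O(\mathcal N_6)$. Integration by parts gives
\[
\frac{\mathrm d}{\mathrm d\tau}\mathcal N_6^2+c\,\mathcal N_7^2\le C\mathcal N_6^2+C(\nu+|\theta|)\mathcal N_6
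\]
for an equivalent choice of the norms. By interpolation and Step~2, $\frac{\mathrm d}{\mathrm d\tau}\mathcal N_6^2+\mathcal N_6^2\le C\nu^2+C|\theta|\mathcal N_6$. Thus $\mathcal N_6\le C(\nu+\bar\Xi)\le C\nu$, uniformly in $y_0$.

This proves the first bound, and with it $\zeta\le C\nu$. Finally, compare \eqref{duh2} with \eqref{duh1} term by term, using $Q(\tau)\ge\int_\tau^\infty Q$ and $-K_\theta'\ge cK_\theta$. This gives $\zeta\ge c(1-z)-C\nu^2\ge c\nu/2$.
\end{proof}

\section{The return map of the oscillator}\label{s:fold}

\subsection{Coordinates near the canard}

Fix $v_2\in(v_1,E_+-E_-)$, and $v_l<0<v_r$ with $F(v_l)>1$ and $F(v_r)<-1$. By Assumption~\ref{ass}, $F_{\max}=\max_{v\ge0}F$ is less than $1$. Also, $v/F'(v)$ is smooth and positive on $[v_l,v_2]$, with positive derivative.

\begin{lemma}\label{formal}
There exist $z_*=1/(1+\nu)+o(1)$, and a function $b=v/F'(v)+O(\eps)$ in $C^2([v_l,v_2])$, such that $\Theta=F-\eta b$ satisfies
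\[
\Theta'b=v-2\eps(1+\nu)+\frac{2\eps}{z_*+\Theta}+O(\eta^3).
\]
\end{lemma}

\begin{proof}
For $z$ near $1$, let $N[b]=v+2\eps/(z+F-\eta b)+\eta bb'$. Put $b_0=0$ and $b_{j+1}=(N[b_j]-N[b_j](0))/F'$. Inductively, $b_{j+1}-b_j=O(\eta^j)$ with all derivatives. Since $N[b_2](0)=2\eps/z+O(\eta)$, we can choose $z=z_*$ so that $N[b_2](0)=2\eps(1+\nu)$. Then $b=b_3$ satisfies $F'b=N[b]-2\eps(1+\nu)+O(\eta^3)$, which is the claim.
\end{proof}

We define $l_*$ as the width for which \eqref{tanh} gives $z=z_*$, and set
\[
\omega=\frac{z-z_*}\eps,\qquad W=\frac{\theta-\Theta(v)}\eta,\qquad w=\frac W{b(v)},\qquad\kappa=\frac{\eps^2}\eta\le\eps^\gamma .
\]
Thus $\omega$ is the distance of the profile from the threshold, and $w$ is the distance of the oscillator from the approximate canard. Data in $\cU$ have $\theta(0)\asymp\nu$ and $\omega(0)=O(\nu)$.

Until Proposition~\ref{trap} we work on the maximal time interval on which $-\nu^2\le\theta\le1$ and $|\omega|\le\Omega$. The constant $\Omega$ will be fixed there. It only enters through terms that are $o(1)$, so the other constants do not depend on it. On this interval $v_l\le v\le v_r$ and Proposition~\ref{profile} applies. Hence the solution does not leave the phase space, and
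\begin{equation}\label{omega}
\dot\omega=\frac{\zeta-2\theta}{(z+\theta)^2},\qquad\zeta\asymp\nu,\qquad\dot\zeta=O(\eps),\qquad\dot\theta=v+O(\eps).
\end{equation}
Note that $\eps=o(\sqrt\eta)$. For $v\le v_2$, Lemma~\ref{formal} gives
\begin{equation}\label{vW}
\dot v=b-W,\qquad \dot W=\Bigl(\frac{F'}\eta-b'-\eps q\Bigr)W-\kappa q\,(\omega+O(\eta)),
\end{equation}
where $q=2/((z+\theta)(z_*+\Theta))\asymp1$. Let
\[
\Phi(v)=\int_0^v\frac{F'}b\asymp v^2,\qquad \cH=We^{-w-\Phi(v)/\eta}.
\]
Differentiating, we find
\begin{equation}\label{Hdot}
\dot\cH=-\bigl[b'(1-w)^2+\eps q(1-w)\bigr]\cH-\kappa q\,(\omega+O(\eta))(1-w)e^{-w-\Phi/\eta}.
\end{equation}

\subsection{Slow passages and jumps}

The motion is slow in the strip $|w|\le\delta$, where $\dot v=b(1-w)\asymp1$ and $\theta=F(v)+O(\eta)$. On the boundary of the strip,
\begin{equation}\label{bdry}
|\cH|\asymp e^{-\Phi(v)/\eta},\qquad \dot w/w=F'(v)/\eta+O(1).
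\end{equation}

\begin{lemma}[Passage]\label{passage}
Suppose that $w=\delta$, $v<0$ and $\cH\le\eps^{\gamma/2}$ at time $s$. Then the solution enters the strip, crosses $v=0$ at a time $t_*$, and stays in the strip until the first time $e$ at which $|w|=\delta$ or $v=v_1$. Moreover $|v(s)|,v(e)\ge cA_*$, and
\[
\cH(e)=\lambda\cH(s)-\kappa\sqrt\eta\,\chi\,\bigl(\omega(t_*)+O(\sqrt\eta)\bigr),\qquad0<\lambda\le e^{-c(e-s)},\quad\chi\asymp1 .
\]
\end{lemma}

\begin{proof}
In the strip, \eqref{Hdot} reads
\[
\dot\cH=-a_1(t)\cH-\kappa a_2(t)e^{-\Phi/\eta}(\omega+O(\eta)),\qquad a_1,a_2\asymp1.
\]
Hence $|\cH|\le2\eps^{\gamma/2}$. By \eqref{bdry}, the solution can be on the boundary only if $|v|\ge cA_*$, and it can leave only if $v>0$. The weight $e^{-\Phi/\eta}$ lies between two Gaussians in $t-t_*$ of width $\asymp\sqrt\eta$, and $|\dot\omega|\le C$. Variation of constants gives the formula.
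\end{proof}

\begin{lemma}[Jump]\label{jump}
Suppose that at some time either $w=\delta$ and $v=A\in[cA_*,v_1]$, or $w\ge1$, $v=A=v_1$ and $\theta\le1-c$. Let $\bar\theta$ be the value of $\theta$ at this time. Define $B>0$ by $F(-B)=\bar\theta$, and put $L=A^2/\eta$. Then $B\asymp A$, and after a time $O(\eta\ln L/A)=o(A)$ the solution reaches $w=\delta$ with $v=-B(1+o(1))$. In between,
\begin{itemize}
\item $w\ge\delta$, $\theta=\bar\theta(1+o(1))$ and $v\le A+O(\eta/A)$;
\item $\dot W/W\asymp A/\eta$ for $v\ge A/2$, and $-\dot W/W\asymp A/\eta$ for $v\le-B/2$;
\item the region $-B/2\le v\le A/2$ is crossed once, in a time $O(\eta/A)$, with $W\asymp L$;
\item $\cH$ increases at most by a factor $1+o(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $L\ge c\ln(1/\eps)$ and $\bar\theta\asymp A^2$. In a time $O(\eta\ln L/A)$, the variable $\theta$ changes by $O(\eta\ln L)=o(\bar\theta)$, so that $W\le CL$. For $w\ge\delta$, \eqref{vW} gives $\dot W/W=F'(v)/\eta+O(1)$.

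While $v\ge A/2$, $W$ therefore grows exponentially at a rate $\asymp A/\eta$. So $v$ increases by at most $O(\eta/A)$ before $w$ exceeds $1$. It then decreases, and reaches $A/2$ within the stated time because $W\le CL$. For $-B/2\le v\le A/2$ we have $F(v)\le(1-c)\bar\theta$, hence $W\asymp-\dot v\asymp L$. For $v\le-B/2$, $W$ decays at a rate $\asymp A/\eta$. When $w=1$ we have $F(v)=\theta$, so $v=-B(1+o(1))$. The value $w=\delta$ is reached a time $O(\eta/A)$ later.

Finally, for $w\ge\delta$, \eqref{Hdot} gives $\dot\cH/\cH\le-b'(1-w)^2+o(1)|1-w|\le o(1)$.
\end{proof}

\subsection{The return map}

Data in $\cU$ lie in the middle region of a jump with $A\asymp\sqrt\nu$. So the solution soon begins a passage with $\cH\le e^{-c\nu/\eta}$. We denote the $k$th passage by $[s_k,e_k]$, and put
\[
\omega_k=\omega(t_k),\qquad H_k=\frac{\cH(e_k)}{\kappa\sqrt\eta}.
\]
Since $t_1=O(\sqrt\nu)$ and $\dot\omega=O(\nu)$ on $[0,t_1]$,
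\begin{equation}\label{first}
\omega_1=\omega(0)+O(\nu^{3/2}),\qquad H_1=-\chi_0\bigl(\omega_1+O(\sqrt\eta)\bigr),\qquad\chi_0\asymp1 .
\end{equation}
Call an oscillation \emph{moderate} if it is not full and $F(A_k)\le\zeta(t_k)$. Small oscillations are moderate. Oscillations that are not moderate are large.

\begin{proposition}\label{return}
Suppose that $A_*H_k\le\eps^{-\gamma/4}$. Then the $k$th passage is followed by another one, to which Lemma~\ref{passage} applies. On $[t_k,t_{k+1}]$ we have $-C\eta\le\theta\le1-c$. Furthermore:
\begin{enumerate}
\item[(a)] $T_k\asymp A_k\ge cA_*$, and
\begin{equation}\label{rec}
H_{k+1}=\lambda_kH_k^+-\chi_k\bigl(\omega_{k+1}+O(\sqrt\eta)\bigr),\qquad 0\le\lambda_k\le1-cT_k,\quad\chi_k\asymp1 .
\end{equation}
\item[(b)] There is a constant $C_0$ such that $H_k>\eps$ implies $A_k<C_0A_*$. If $H_k\le0$, the oscillation is full.
\item[(c)] Always $-C\le\omega_{k+1}-\omega_k\le C\nu T_k$. If the oscillation is moderate, then $\omega_{k+1}-\omega_k\ge c\nu T_k$. If it is full, then $\omega_{k+1}-\omega_k\le-c$.
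\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $w(e_k)=\delta$ and $v(e_k)<v_1$. Then $H_k>0$. Lemma~\ref{jump} leads to a new passage, with $|v(s_{k+1})|\asymp A_k$ and
\[
\cH(s_{k+1})\le(1+o(A_k))\cH(e_k)\le\eps^{\gamma/2}.
\]
Lemma~\ref{passage} gives (a). By \eqref{bdry}, $H_k>\eps$ forces $e^{-\Phi(v(e_k))/\eta}\ge\eps^3$, so that $A_k=O(A_*)$.

Otherwise $w(e_k)=-\delta$ or $v(e_k)=v_1$. Then $H_k$ is negative or exponentially small in $1/\eta$. By \eqref{bdry}, the inequality $w\le-\delta$ persists once it holds. So in both cases $v$ crosses $v_1$ with positive speed, and the oscillation is full. While $v>v_1$, $\theta$ increases at a rate $\asymp1$. Once $\theta$ exceeds $(1+F_{\max})/2$, we have $\dot v\le-c/\eta$. So $v$ returns to $v_1$ in bounded time, with $w\ge1$ and $\theta\le1-c$. Lemma~\ref{jump} leads to a new passage with $\cH(s_{k+1})\le e^{-c/\eta}$, and (a) holds with $\lambda_k=0$. This proves (a), (b) and the bounds on $\theta$.

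The first claim in (c) follows from \eqref{omega}. In a full oscillation, $\theta$ rises from $O(\eta)$ to at least $F(v_1)$ with bounded speed. Hence $\int\theta\dd t\ge c$, and $\omega_{k+1}-\omega_k\le C\nu-c$.

In a moderate oscillation $A_k=O(\sqrt\nu)$, and the jump takes a fraction $o(1)$ of the time. During the rest, $\dot v=b(0)(1+O(\delta)+O(\sqrt\nu))$ and $\theta=\frac12F''(0)v^2(1+O(\sqrt\nu))+O(\eta)$. The time average of $\theta$ is therefore
\[
\bigl(\tfrac13+O(\delta)+O(\sqrt\nu)+o(1)\bigr)F(A_k)\le\tfrac25\,\zeta(t_k).
\]
Since $z+\theta=1+O(\nu)$, \eqref{omega} gives $\omega_{k+1}-\omega_k\ge T_k(\frac15\zeta(t_k)-O(\nu^2))\ge c\nu T_k$.
\end{proof}

\section{Mixed-mode patterns and chaos}\label{s:patterns}

\subsection{A priori bounds}

By \eqref{first} and \eqref{rec},
\begin{equation}\label{sub}
H_k\le\eps\quad\Longrightarrow\quad\omega_k\ge-C\sqrt\eta .
\end{equation}

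\begin{proposition}\label{trap}
Every solution starting in $\cU$ is global, and for all $k$
\[
-C\le\omega_k\le C\nu,\qquad A_*H_k\le C .
\]
\end{proposition}

\begin{proof}
We prove the bounds for as long as the construction of Section~\ref{s:fold} applies. They imply the hypothesis of Proposition~\ref{return}, and also $|\omega|\le\Omega/2$ if $\Omega$ is a large enough constant. Since $\theta$ stays strictly inside its range and $T_k\ge cA_*$, the construction then continues for all time.

\emph{Lower bound on $\omega_k$.} If $\omega_{k+1}<\omega_k$, the $k$th oscillation is not moderate, so $H_k\le\eps$. Then \eqref{sub} gives $\omega_{k+1}\ge-C$.

\emph{Upper bound on $H_k$.} Let $G_k=\omega_k^-+C_2\nu$. By (c), $G_k\le(1+CT_k/C_2)G_{k+1}$. For $C_2$ large, this gives $\lambda_kG_k\le(1-cT_k/2)G_{k+1}$. If $A_*H_k\le C_1G_k$, then \eqref{rec} yields
\[
A_*H_{k+1}\le\bigl[C_1(1-cT_k/2)+CA_*\bigr]G_{k+1}\le C_1G_{k+1}
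\]
for $C_1$ large, because $T_k\ge cA_*$. The inequality holds for $k=1$ by \eqref{first}. Hence $A_*H_k\le C_1G_k\le C$ for all $k$.

\emph{Upper bound on $\omega_k$.} Consider a maximal run of consecutive indices with $\omega_k\ge\nu$. At its first index, $\omega_k\le C\nu$ and $H_k\le C_1C_2\nu/A_*$. Along the run, $H_{k+1}\le H_k^+-c\nu$. So at most $C/A_*$ indices of the run have $H_k>\eps$, and each of them raises $\omega$ by at most $C\nu A_*$. At most one further index has $0<H_k\le\eps$, and it raises $\omega$ by at most $C\nu$. The first index with $H_k\le0$ gives a full oscillation. It makes $\omega$ negative and ends the run. Hence $\omega_k\le C\nu$.
\end{proof}

\subsection{Two rules}

\begin{lemma}\label{rules}
There is an integer $N_*\asymp1/(\nu A_*)$ with the following properties.
\begin{enumerate}
\item If the $k$th oscillation is full, then $A_{k+j}<C_0A_*$ for $1\le j\le N_*+1$.
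\item If the $k$th oscillation is moderate and $A_k\ge C_0A_*$, then the next one is full.
\end{enumerate}
\end{lemma}

\begin{proof}
After a full oscillation, $\omega_{k+1}\le C\nu-c\le-c/2$. As long as $\omega_j<-C\sqrt\eta$, \eqref{sub} gives $H_j>\eps$. Then $A_j<C_0A_*$, and $\omega$ increases by at most $C\nu A_*$. This proves the first rule.

In the second case $H_k\le\eps$, so $\omega_k\ge-C\sqrt\eta$. By (c), $\omega_{k+1}\ge c\nu A_*-C\sqrt\eta$. Since $\sqrt\eta=o(A_*)$ and $\eps=o(A_*)$, \eqref{rec} gives $H_{k+1}<0$.
\end{proof}

\begin{proof}[\sc Proof of Theorem~\ref{main}, part 1]
During consecutive moderate oscillations, $\omega$ increases at a mean rate at least $c\nu$. Since $\omega$ is bounded, such a run lasts at most a time $C/\nu$, and contains at most $C/(\nu A_*)$ oscillations. The other statements are contained in Propositions~\ref{return} and~\ref{trap} and in Lemma~\ref{rules}.
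\end{proof}

\begin{proof}[\sc Proof of Theorem~\ref{main}, part 3]
Fix $E_0$, and take $Y_0=x/l$ with $|l-l_*|\le\nu\eps/2$. All crossings of $v=0$ are transversal, so each $A_k$ is a continuous function of $l$. Say that a compact interval $J$ of widths is \emph{$k$-stretched} if $A_k\ge C_0A_*$ on $J$, with equality at one endpoint, and the $k$th oscillation is full at the other endpoint.

By \eqref{tanh} and \eqref{first}, $\omega_1\ge c\nu$ for the smallest width and $\omega_1\le-c\nu$ for the largest. The first oscillation is thus full at one end, and $A_1<C_0A_*$ at the other. So there is a $1$-stretched interval.

Let $J$ be $k$-stretched and $1\le N\le N_*$. Let $l_0$ be its endpoint with $A_k=C_0A_*$ and $l'$ the other one, and orient $J$ from $l_0$ to $l'$. By Lemma~\ref{rules}, oscillation $k+1$ is full at $l_0$, while $A_{k+1},\dots,A_{k+N+1}<C_0A_*$ at $l'$. For $j=1,\dots,N$, let $l_j$ be the last point between $l_{j-1}$ and $l'$ at which $A_{k+j}=C_0A_*$. This point exists by induction, since the second rule makes oscillation $k+j+1$ full at $l_j$.

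Between $l_N$ and $l'$, the oscillations $k+1,\dots,k+N$ are small. The interval from $l_N$ to the first later point with $A_{k+N+1}=C_0A_*$ is $(k+N+1)$-stretched.

Applying this with $N=N_1,N_2,\dots$ gives nested compact intervals. Take $l$ in their intersection. Each oscillation that separates two trains has $A_k\ge C_0A_*$ and is followed by a small one. By the second rule it is not moderate, so it is large.
\end{proof}

\section{Full oscillations are generic}\label{s:generic}

By Lemma~\ref{rules}, a solution with only finitely many full oscillations eventually performs only two kinds: small ones, and those with $A_k\le v_1$ and $F(A_k)>\zeta(t_k)$. We call the latter \emph{canards}. We show that such solutions are strongly unstable.

\subsection{The linearised equation}

Let $(\hat v,\hat\theta,\hat Z)$ be the derivative of the solution with respect to the initial data, in some direction. The time derivative of the solution satisfies the same linear system. Given a time shift $\psi(t)$, put
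\begin{gather*}
(\tilde v,\tilde\theta,\tilde Z)=(\hat v,\hat\theta,\hat Z)-\psi\,(\dot v,\dot\theta,\partial_tZ),\\
\tilde\omega=\tilde Z(t,0)/\eps,\qquad\tilde W=(\tilde\theta-\Theta'\tilde v)/\eta .
\end{gather*}
The Wronskian $D=\dot W\tilde v-\dot v\tilde W=(\dot\theta\tilde v-\dot v\tilde\theta)/\eta$ does not depend on $\psi$. With $p=2/(z+\theta)^2$ and $r=1/(Z+\theta\sigma)$, \eqref{sys} gives
\begin{align}
\dot D&=(F'/\eta-\eps p)D+\kappa p\,(\dot v\,\tilde\omega-\dot\omega\,\tilde v),\label{D}\\
\partial_t\tilde Z&=\eps\,\cL\bigl[r^2(\tilde Z+\sigma\tilde\theta)\bigr]-\dot\psi\,\partial_tZ.\notag
\end{align}
We use the norm $|f|_*=\|Sf\|_{H^3}$. By Proposition~\ref{profile}, $r$ is bounded in $C^5$ and bounded below, and $|\partial_tZ|_*\le C\eps$. Evaluation at $y=0$ and the usual energy estimate give
\begin{equation}\label{lin}
\begin{aligned}
\mathrm d\tilde\omega&=-\dot\omega\dd\psi+O(|\tilde Z|_*+|\tilde\theta|)\dd t,\\
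\mathrm d|\tilde Z|_*&\le C\eps\,|\mathrm d\psi|+C\eps\,(|\tilde Z|_*+|\tilde\theta|)\dd t .
\end{aligned}
\end{equation}
These relations remain valid when $\psi$ has jumps. We use two choices of $\psi$.
\begin{itemize}
\item[(V)] Choose $\psi=\psi_V$ so that $\tilde v=0$. Then $\dot\psi=D/\dot v^2$ and $\tilde\theta=-\eta D/\dot v$.
\item[(W)] Choose $\psi=\psi_W$ so that $\tilde W=0$. Then $\tilde v=D/\dot W$ and $\tilde\theta=\Theta'\tilde v$. For bounded $W$, the linearised equation for $W$ gives $\dot\psi=O(|\tilde v|/\eta+\kappa|\tilde\omega|)/|\dot W|$.
\end{itemize}
They are related by $\psi_V-\psi_W=D/(\dot v\dot W)$. We use (W) in the two \emph{corners} of a jump, where $\delta\le w\le1/\delta$, and (V) elsewhere. In particular, $\tilde\omega(t_k)$ is the derivative of $\omega_k$ with respect to the data.

\subsection{An invariant cone}

At the times $t_k$, let $\cC_\varrho$ be the cone
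\[
\tilde\omega\ne0,\qquad D\tilde\omega\ge0,\qquad|\tilde Z|_*\le\varrho\,|\tilde\omega| .
\]

\begin{proposition}\label{cone}
Suppose that the variation is in $\cC_\varrho$ at time $t_k$, where $\eps^{3/4}\le\varrho\le2\eps^{3/4}$.
\begin{enumerate}
\item If the $k$th oscillation is small, then at time $t_{k+1}$ the variation is in $\cC_{\varrho(1+\sqrt\eps\,T_k)}$, and $|\tilde\omega(t_{k+1})|\ge(1-\sqrt\eps\,T_k)|\tilde\omega(t_k)|$.
\item If it is a canard, then at time $t_{k+1}$ the variation is in $\cC_{\eps^{3/4}}$, and $|\tilde\omega(t_{k+1})|\ge4|\tilde\omega(t_k)|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Normalise so that $\tilde\omega(t_k)=1$. Put $A=v(e_k)$ and $L=A^2/\eta$. The oscillation is not full, so $w(e_k)=\delta$ and Lemma~\ref{jump} describes its jump.

\emph{Step 1: leaving the fold.} On $[t_k,e_k]$ write $D=\cE u$, where $\cE(t)=\exp\int_{t_k}^t(F'/\eta-\eps p)$. Since $F'(v)\asymp t-t_k$, we have
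\[
\int_{t_k}^t\cE\le C\sqrt\eta\,\cE(t),\qquad\int_{t_k}^{e_k}\cE\le C\frac\eta A\,\cE(e_k),\qquad\cE(e_k)\ge e^{cL},
\]
with constants independent of $\delta$. By \eqref{lin}, $\tilde\omega=1+o(1)+O(\int_{t_k}^t|D|)$. So \eqref{D} gives
\[
\dot u=\cE^{-1}\kappa p\dot v\,(1+o(1))+O\Bigl(\kappa\sqrt\eta\sup_{[t_k,t]}|u|\Bigr),\qquad u(t_k)\ge0 .
\]
It follows that $u$ equals a non-negative increasing function times $1+o(1)$, and that $u(e_k)\ge c\kappa\sqrt\eta$. Define
\[
\Lambda_0=\frac{D(e_k)}{W(e_k)}\ge c\kappa\sqrt\eta\,e^{cL},\qquad P=\frac{\eta\Lambda_0}A .
\]
The number $P$ is the scale of the time shift created by the oscillation. Since $W(e_k)=\delta b$, the total variation of $\psi$ on $[t_k,e_k]$ is $O(\delta)P$. Since $L\to\infty$,
\begin{equation}\label{key}
\kappa\sqrt\eta\,A\,(1+P)=o(P).
\end{equation}

In the next two steps we assume that $|\tilde\omega|\le C_1(1+P)$, and that $\Lambda=D/W$ stays in $[\Lambda_0/2,2\Lambda_0]$ during the jump. The constant $C_1$ only multiplies terms that are $o(1)$. So the estimates below, together with \eqref{lin}, improve both assumptions if $C_1$ is large, and they hold throughout by continuity.

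\emph{Step 2: the jump.} By \eqref{vW} and \eqref{D}, $\dot\Lambda=O(\Lambda+\kappa|\tilde\omega|+\kappa|\tilde v|)$. The jump lasts a time $o(A)$. With \eqref{key}, this gives $\Lambda=\Lambda_0(1+o(1))$. We now list the contributions to $\mathrm d\psi$.
\begin{itemize}
\item At $e_k$ we switch from (V) to (W), with $\dot v>0$ and $\dot W>0$. At $s_{k+1}$ we switch back, with $\dot v>0$ and $\dot W<0$. Each switch changes $\psi$ by $-\Lambda/(\dot v\,|\dot W/W|)$. This is negative and of size $\asymp P$, with constants independent of $\delta$.
\item At the two switches where $w=1/\delta$, we have $|\dot v|\ge c/\delta$. They contribute $O(\delta)P$.
\item In the corners, $|\dot W|\asymp A/\eta$ and $\tilde v=O(P)$, and the time spent is $O(\eta/A)$. The variation of $\psi$ is $O((P+\kappa\eta|\tilde\omega|)/L)=o(P)$.
\item For $w\ge1/\delta$ we have $\dot\psi=O(\Lambda/W)$. By Lemma~\ref{jump}, $\int\mathrm dt/W\le(O(\delta)+o(1))\eta/A$. The contribution is $(O(\delta)+o(1))P$.
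\end{itemize}
Moreover $\tilde\theta=O(\eta\Lambda)=O(AP)$ during the jump.

\emph{Step 3: returning to the fold.} For $s_{k+1}\le t\le t_{k+1}$,
\begin{equation}\label{back}
D(t)=\cE(t,s_{k+1})D(s_{k+1})+\kappa\int_{s_{k+1}}^t\cE(t,s)\,p\dot v\,\tilde\omega\dd s,
\end{equation}
where $\cE(t,s)=\exp\int_s^t(F'/\eta-\eps p)$. Here $D(s_{k+1})=\delta b\Lambda_0(1+o(1))>0$, so the first term has time integral $O(\delta)P$. The second term is $O(\kappa\sqrt\eta(1+P))$, so its time integral is $o(P)$ by \eqref{key}. The variation of $\psi$ in this phase is therefore $(O(\delta)+o(1))P$.

\emph{Step 4: conclusion.} On $[t_k,t_{k+1}]$, the measure $\mathrm d\psi$ consists of two negative atoms of size $\asymp P$, at $e_k$ and $s_{k+1}$, and a remainder of total variation $(O(\delta)+o(1))P$. Also $\int|\tilde\theta|\dd t=o(P)$. Hence \eqref{lin} gives
\begin{equation}\label{Zb}
|\tilde Z(t)|_*\le(1+C\eps T_k)\varrho+C\eps P .
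\end{equation}

For a small oscillation, $\dot\omega=(1+o(1))\zeta(t_k)/z_*^2>0$ throughout. For a canard, $\zeta-2\theta\le-(1-o(1))F(A)$ at both atoms, while $|\zeta-2\theta|\le(2+o(1))F(A)$ throughout. In both cases, $|\dot\omega|$ at the atoms is at least a fixed multiple of its supremum. So if $\delta$ is small enough in terms of $h$ and $v_1$, the two atoms dominate $\int\dot\omega\dd\psi$.

For a small oscillation, we obtain $\tilde\omega\ge1-C\varrho T_k+cP$ on $[s_{k+1},t_{k+1}]$. Both terms in \eqref{back} are then positive. Together with \eqref{Zb}, this proves part~1.

For a canard, $A\ge c\sqrt\nu$, so $P\ge e^{c/\eta}$. We obtain $\tilde\omega\le-cP$ on $[s_{k+1},t_{k+1}]$. At $t=t_{k+1}$, the first term in \eqref{back} is $O(e^{-c/\eta}P)$, and the second is at most $-c\kappa\sqrt\eta\,P$. So $D(t_{k+1})<0$. By \eqref{Zb}, $|\tilde Z|_*\le C\eps|\tilde\omega|$ at $t_{k+1}$. This proves part~2.
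\end{proof}

\begin{proof}[\sc Proof of Theorem~\ref{main}, part 2]
For each $m$, the set
\[
\mathcal N_m=\{(Y_0,E_0)\in\cU:\ A_k\le v_1\text{ for all }k\ge m\}
\]
is closed in $\cU$. By Baire's theorem, it suffices to show that its interior is empty.

Suppose that it has an interior point. By Lemma~\ref{dense}, some direction at this point has a variation that lies in the interior of $\cC_{\eps^{3/4}}$ at time $t_m$. By continuity, there is a segment of initial data in $\mathcal N_m$ along which this remains true, with $|\tilde\omega(t_m)|$ bounded below.

For all these solutions, every oscillation of index $k\ge m$ is small or a canard. Runs of small oscillations last at most a time $C/\nu$. During such a run, by Proposition~\ref{cone}, the aperture $\varrho$ at most doubles and $|\tilde\omega|$ is at most halved. Each canard restores the aperture and multiplies $|\tilde\omega|$ by at least $4$. So $|\tilde\omega(t_k)|\to\infty$ as $k\to\infty$, uniformly on the segment. But $\tilde\omega(t_k)$ is the derivative of $\omega_k$ along the segment, and it is continuous. Hence the difference between the values of $\omega_k$ at the two ends tends to infinity. This contradicts Proposition~\ref{trap}.
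\end{proof}

\appendix
\section{The semiflow and its derivative}\label{app}

The nonlinearity in \eqref{Yeq} is a smooth map from $\{Y\in\mathcal Y:\inf Y'>0\}\times\R$ to the analogue of $\mathcal Y$ with one derivative less. Indeed, perturbations of $Y$ grow at most linearly, while the derivatives of $\tanh$ decay exponentially. For the same reason, $M$ is a smooth function of $Y$. The heat semigroup regains one derivative at the cost of a factor $t^{-1/2}$. The standard contraction argument~\cite[Chapter~3]{Henry} therefore gives a unique local solution, which depends smoothly on the data and is smooth for $t>0$. It continues as long as $E$, $\|Y'\|_{C^5}$ and $1/\inf Y'$ stay bounded. Variations $\hat Z$ and their derivatives grow at most linearly in $y$. They have finite norm $|\cdot|_*$, and depend continuously on the data in that norm.

We use the following backward uniqueness theorem~\cite{BT}, \cite[Chapter~III, \S6]{Temam}. Let $\mathsf A\ge0$ be a self-adjoint operator on a Hilbert space, with form domain $V$. If $f\in L^\infty(0,T;V)\cap L^2(0,T;D(\mathsf A))$ satisfies $\|f'+\mathsf Af\|\le C\|f\|_V$ and $f(T)=0$, then $f\equiv0$.

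\begin{lemma}\label{dense}
For every point of $\cU$ and every $m$, there is a direction in $\mathcal Y\times\R$ whose variation satisfies $D>0$, $\tilde\omega>0$ and $|\tilde Z|_*<\eps^{3/4}\tilde\omega$ at time $t_m$.
\end{lemma}

\begin{proof}
In the original variables, the linearised system is
\begin{align*}
\partial_t\hat n&=\eps\,\partial_{xx}\hat n-a\,\partial_x[(1-2n)\hat n]+\hat E\,\partial_x[n(1-n)],\\
\eta\,\partial_t\hat E&=-4\int_{-\infty}^0\hat n\dd x-4h'(E)\hat E .
\end{align*}
Let $\mathcal X^j$ be the space of pairs $(\hat n,\hat E)$ with $\hat n$ odd and $\cosh(3x/2)\,\hat n\in H^j$. By Proposition~\ref{profile}, $\bigl||Y|-|x|\bigr|\le|x|/10+C$. So $\partial_x[n(1-n)]$ and its derivatives belong to the weighted space. After multiplication by $\cosh(3x/2)$, the system is the heat equation perturbed by terms of first order with bounded coefficients, and by a bounded operator of finite rank. Its evolution operator $U(t,s)$ maps $\mathcal X^0$ to $\mathcal X^4$ for $t>s$.

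We claim that the range of $U(t_m,0)$ is dense in $\mathcal X^4$. Suppose that a functional $\ell$ on $\mathcal X^4$ vanishes on it. For $s<t_m$, the element $f(s)=U(t_m,s)^*\ell$ of $\mathcal X^0$ solves the adjoint equation, and $f(0)=0$. The adjoint equation has the same structure in reversed time, so backward uniqueness gives $f(s)=0$ for all $s<t_m$. Letting $s\to t_m$ yields $\ell=0$, which proves the claim. Smooth, compactly supported perturbations of $Y_0$, with arbitrary $\hat E$, are dense in $\mathcal X^0$. So their images are dense as well.

At time $t_m$ we have $\hat X=-\hat n/\partial_xn$ and $\hat Z=\partial_y\hat X-\sigma\hat\theta$, with $\partial_xn\asymp S(y)^2$. Since $\cosh y\le C\cosh(3x/2)$, the quantities $D$, $\tilde\omega$ and $|\tilde Z|_*$ are continuous on $\mathcal X^4$. The three inequalities thus define an open set, and it remains to see that this set is not empty. Take $\hat v=0$, $\hat\theta<0$, and a fixed even, smooth, compactly supported $\hat Z$ with $\hat Z(0)>0$ and $\int_0^\infty\hat Z\,(1-\tanh y)\dd y=0$. Then $\hat X$ is bounded, so the variation belongs to $\mathcal X^4$. It satisfies $D=-\dot v\hat\theta/\eta>0$, $\tilde\omega>0$ and $|\tilde Z|_*\le C\eps\,\tilde\omega$.
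\end{proof}

\end{document}
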